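\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Dc}{\Delta_{(c,1)}}
\newcommand{\step}[1]{\par\vspace{5pt}\noindent #1}

\begin{document}

\title[Integral dependence of graded ideals]{A short proof of the numerical characterizations for integral dependence of graded ideals}
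\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq J$ be non-nilpotent graded ideals, generated in degrees less than $c$, in a standard graded equidimensional algebra $R$ of dimension $d$ over a field $k$. Das, Roy and Trivedi proved that $\overline I=\overline J$ exactly when the $(c,1)$-diagonal subalgebras of the Rees algebras of $IR[y]$ and $JR[y]$ have the same multiplicity. We give a short proof, based on the following inequality: if $\overline I\neq\overline J$, then
$$\sum_{m\leq cn}\ell_k\big((J^n/I^n)_m\big)\geq\binom{n+d-1}{d}\quad\text{for all } n\geq 1.$$
It is obtained by dividing by $f^n$, where $f\in J\setminus\overline I$, and reducing modulo the $n$-th power of a maximal ideal of $R[I/f]$.

The same argument gives their criteria in terms of mixed multiplicities, $\varepsilon$-multiplicity and $j$-multiplicity, without the assumption that $R$ is a domain.
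\end{abstract}

\maketitle

\section{Introduction}

This article gives a short and self-contained proof of a theorem of Das, Roy and Trivedi \cite{DRT}, which says that one multiplicity decides whether two nested homogeneous ideals have the same integral closure. The proof occupies Section \ref{main}. It rests on a single lemma about finitely generated algebras over a field, and that lemma needs only textbook dimension theory.

The model for such results is the theorem of Rees \cite{Ree61}: in a formally equidimensional local ring, nested ideals of finite colength have the same integral closure precisely when their multiplicities agree. B\"oger \cite{Bog69} treated equimultiple ideals, and Rees \cite{Ree85}, building on Amao \cite{Ama76}, treated pairs with $J/I$ of finite length through the growth of $\ell(J^n/I^n)$. For arbitrary ideals, Flenner and Manaresi \cite{FM01} used the $j$-multiplicities of localizations. Gaffney and Gassler \cite{GG99}, in the analytic case, and Polini, Trung, Ulrich and Validashti \cite{PTUV20}, in the algebraic case, used a sequence of numbers attached to the ideal itself. Inclusions of standard graded algebras were studied by Simis, Ulrich and Vasconcelos \cite{SUV01}.

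The graded criterion of \cite{DRT} has since been extended to modules over a domain in \cite{DRT26}, again by means of density functions. Cid-Ruiz \cite{Cid25} has obtained related criteria in terms of Segre classes, using Vogel cycles. We now fix notation and state the results.

\subsection{Notations}\label{not}
Throughout, $R=\oplus_{m\geq0}R_m$ is a standard graded algebra over a field $R_0=k$, with $\dim R/\fp=d\geq1$ for every minimal prime $\fp$. We fix a basis $x_1,\ldots,x_p$ of $R_1$ and put $\bfm=(x_1,\ldots,x_p)$. The ideals $I\subseteq J$ are homogeneous and non-nilpotent, and $\bd$ is the largest degree of a minimal generator of $I$ or of $J$. We fix minimal homogeneous generators $g_1,\ldots,g_s$ of $I$.

We put $S=R[y]$ with $\deg y=1$, $\bfn=(\bfm,y)$, $\sI=IS$ and $\sJ=JS$. For a graded module $M$ we write $M_{\leq m}=\oplus_{i\leq m}M_i$ and $M_{\geq m}=\oplus_{i\geq m}M_i$, and $\ell_k$ denotes dimension over $k$. For an integer $c>\bd$, the diagonal subalgebras attached to $I$ are
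$$R[It]_{\Dc}=\bigoplus_{n\geq0}(I^n)_{cn}t^n\quad\text{and}\quad S[\sI t]_{\Dc}=\bigoplus_{n\geq0}(\sI^n)_{cn}t^n,$$
and likewise for $J$. The multiplicity of a standard graded algebra $A$ is written $e(A)$, and that of an ideal $I$ of finite colength is written $e(I,R)$.

\vspace{5pt}

The main theorem of \cite{DRT} (Theorems 1.1 and 6.4 there) is the following.

\begin{thm}[Theorem \ref{mainthm}]\label{T1}
Keep Notations \ref{not} and let $c>\bd$ be any integer. Then
$$\overline I=\overline J\iff e\big(S[\sI t]_{\Dc}\big)=e\big(S[\sJ t]_{\Dc}\big).$$
When $I$ has finite colength, these multiplicities are $c^de(R)-e(I,R)$ and $c^de(R)-e(J,R)$ respectively.
\end{thm}

The next two statements are \cite[Theorems 1.2 and 1.3]{DRT}, where $R$ is assumed to be a domain. We prove them for equidimensional $R$. The invariants are defined in Sections \ref{finite} and \ref{other}.

\begin{thm}[Theorem \ref{finitethm}]\label{T2}
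Keep Notations \ref{not}.
\begin{enumerate}
\item The module $\overline J/\overline I$ has finite length if and only if $e_i(R[It])=e_i(R[Jt])$ for $0\leq i<\dim R/I$.
\item It is zero if and only if, in addition, $\varepsilon(I)=\varepsilon(J)$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{otherthm}]\label{T3}
Keep Notations \ref{not} and let $c>\bd$ be any integer. Each of the following conditions is equivalent to $\overline I=\overline J$.
\begin{enumerate}
\item $e_i(S[\sI t])=e_i(S[\sJ t])$ for $0\leq i\leq\dim R/I$.
\item $e_i(\bfn|\sI_{\geq\bd})=e_i(\bfn|\sJ_{\geq\bd})$ for $0\leq d-i\leq\dim R/I$.
\item $j(\sI_{\geq c})=j(\sJ_{\geq c})$.
\item $\varepsilon(\sI_{\geq c})=\varepsilon(\sJ_{\geq c})$.
\end{enumerate}
\end{thm}

We compare the methods. The proof of Theorem \ref{T1} in \cite{DRT} first treats domains, using the density functions of \cite{DRT24}, and then passes to equidimensional rings by the associativity formula. Its central step is supplied either by a theorem of Fulger, Koll\'ar and Lehmann on volumes \cite[Theorem A]{FKL16}, or by the integrality criterion \cite[Theorem 3.3]{SUV01}, which is the closest earlier result to our lemma. The shortest route we can extract from the literature is to apply that criterion directly to the two diagonal subalgebras $A\subseteq B$ of Theorem \ref{T1}. One must then show that $B$ is equidimensional, and translate integrality of $B$ over $A$ back to the ideals. The difficulty itself stays inside the criterion, whose proof (see \cite[Lemma 3.2]{DRT}) regrades the ring $\mathrm{gr}_{A_1B}(B)$, shows that it too is equidimensional, and identifies $\ell_k(B_n/A_n)$ with the Hilbert function of one of its ideals.

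We replace all of this by one linear map. If a generator $f$ of $J$ is not integral over $I$, then the fractions $g_j/f$ lie in a maximal ideal $\fq$ of $D=R[I/f]$. Over an algebraically closed field, division by $f^n$ maps a subspace of $(J^n/I^n)_{\leq cn}$ onto $D/\fq^n$, and the length of $D/\fq^n$ is at least $\binom{n+d-1}{d}$. Zero divisors and ideals of height zero need no separate treatment, and the resulting bound holds for every $n$ and is sharp (Example \ref{sharp}).

Two classical ideas lie behind this. The ring $R[I/f]$ is the one used to prove the valuative criterion for integral dependence (see \cite[Appendix 4]{ZS60}). The count is an algebraic form of the fact that projecting a variety from one of its points lowers the degree by at least the multiplicity of that point (see \cite[Chapter 5]{Mum76}). We have not seen the two combined in this way before. We do not treat the results of \cite{DRT} on density functions themselves.

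\section{Preliminaries}\label{prelim}

\subsection{Some standard facts}
The following facts, together with the Nullstellensatz and the existence of Hilbert polynomials, are all that we quote. See \cite[Chapters 1 and 5]{HS06} for the first and \cite[\S5 and \S13]{Mat86} for the dimension theory.

\begin{enumerate}
\item[(F1)] Integral closure of ideals is a closure operation which commutes with localization and preserves homogeneity. If $\fa\subseteq\fb\subseteq\overline\fa$ in a Noetherian ring, then for some $r$ we have $\fb^{n+r}=\fa^n\fb^r\subseteq\fa^n$ for all $n$.
\item[(F2)] The dimension of a finitely generated domain over $k$ is the transcendence degree of its fraction field. If a finitely generated $k$-algebra is equidimensional of dimension $\delta$, then so is its extension to the algebraic closure $\overline k$, and all its maximal ideals have height $\delta$.
\item[(F3)] If $\fq$ is a maximal ideal of height $\delta$ in a Noetherian ring $D$ and $D/\fq$ is infinite, then $\ell(D/\fq^n)\geq\binom{n+\delta-1}{\delta}$ for $n\geq1$. (The ring $\mathrm{gr}_\fq(D)$ has dimension $\delta$, so it contains $\delta$ algebraically independent linear forms.)
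\end{enumerate}

\subsection{Hilbert functions of the diagonal subalgebras}
For subspaces $V,W$ of a $k$-algebra, $VW$ denotes the span of the products $vw$, and $W^n$ is defined accordingly. For $b\geq\bd$ and $u,n\geq0$ we have
\begin{equation}\label{gen}
(I^n)_{u+bn}=R_u\,(I_b)^n,
\end{equation}
and similarly for $J$, $\sI$ and $\sJ$. Indeed, the left side is spanned by products of $n$ generators with a monomial in the $x_i$, and the monomial can be split so as to raise each generator to degree $b$. In particular the diagonal subalgebras are standard graded.

Setting $y=1$ identifies $(\sI^n)_m$ with $(I^n)_{\leq m}$. So the Hilbert function of $S[\sI t]_{\Dc}$ is $\ell_k((I^n)_{\leq cn})$, which is at most $\ell_k(R_{\leq cn})=O(n^d)$. Hence the limit
\begin{equation}\label{mu}
\mu_c(I):=\lim_{n\to\infty}\frac{\ell_k\big((I^n)_{\leq cn}\big)}{n^d/d!}
\end{equation}
exists. If it is nonzero, then $S[\sI t]_{\Dc}$ has dimension $d+1$ and multiplicity $\mu_c(I)$.

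\section{A lower bound for \texorpdfstring{$J^n/I^n$}{Jn/In} and the criterion for \texorpdfstring{$\overline I=\overline J$}{integral dependence}}\label{main}

The following lemma involves no grading.

\begin{lemma}\label{key}
Let $T=k[x_1,\ldots,x_p]$ be an equidimensional $k$-algebra of dimension $\delta$, let $\fa=(g_1,\ldots,g_s)$ be an ideal of $T$, and let $f\in T\setminus\overline\fa$. Let $W$ be the $k$-span of
$$f,\ fx_1,\ldots,fx_p,\ g_1,\ldots,g_s.$$
Then for every $n\geq1$ the image of $W^n$ in $T/\fa^n$ has dimension at least $\binom{n+\delta-1}{\delta}$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Indeed, extending scalars preserves equidimensionality and the dimension to be estimated, and a $k$-linear projection $\overline k\to k$ would turn an equation of integral dependence for $f$ over the extension of $\fa$ into one over $\fa$. Put
$$D=k[x_1,\ldots,x_p,\ g_1/f,\ldots,g_s/f]\subseteq T_f.$$

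The elements $g_j/f$ generate a proper ideal of $D$. Otherwise $1=a_1/f+\cdots+a_N/f^N$ with $a_i\in\fa^i$. Then $f^M(f^N-a_1f^{N-1}-\cdots-a_N)=0$ in $T$ for some $M$, which says that $f\in\overline\fa$. Choose a maximal ideal $\fq$ of $D$ containing all the $g_j/f$.

Since $f$ is a nonzerodivisor on $D$ and $D_f=T_f$, the residue fields of $D$ at its minimal primes are residue fields of $T$ at minimal primes. By (F2), $D$ is equidimensional of dimension $\delta$ and $\fq$ has height $\delta$.

Now $W^n/f^n$ is the space of polynomials of degree at most $n$ in the generators $x_i$, $g_j/f$ of $D$. As $D/\fq=k$, each generator differs from an element of $\fq$ by a constant, so these polynomials fill $D/\fq^n$. Thus the linear map
$$W^n\longrightarrow D/\fq^n,\qquad w\longmapsto w/f^n,$$
is surjective. It kills $W^n\cap\fa^n$, because every $g_j/f$ lies in $\fq$. By (F3),
\[\ell_k\big(W^n/(W^n\cap\fa^n)\big)\geq\ell_k(D/\fq^n)\geq\binom{n+\delta-1}{\delta}.\qedhere\]
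\end{proof}

\begin{thm}\label{mainthm}
Keep Notations \ref{not} and let $c>\bd$ be an integer. Then $S[\sI t]_{\Dc}$ and $S[\sJ t]_{\Dc}$ have dimension $d+1$ and multiplicities $\mu_c(I)$ and $\mu_c(J)$, and the following hold.
\begin{enumerate}
\item[$(i)$] If $\overline I\neq\overline J$, then $\ell_k\big((J^n/I^n)_{\leq cn}\big)\geq\binom{n+d-1}{d}$ for all $n\geq1$. Hence $\mu_c(J)\geq\mu_c(I)+1$.
\item[$(ii)$] If $\overline I=\overline J$, then $\mu_c(I)=\mu_c(J)$.
\item[$(iii)$] If $I$ has finite colength, then $\mu_c(I)=c^de(R)-e(I,R)$, and likewise for $J$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$. Some homogeneous generator $f$ of $J$, of degree at most $\bd$, lies outside $\overline I$. Apply Lemma \ref{key} with $T=R$ and $\fa=I$. Since $c>\bd$ we have $W\subseteq J_{\leq c}$, so the image of $W^n$ in $R/I^n$ lies in $(J^n/I^n)_{\leq cn}$. This proves $(i)$.

The argument also applies to the pair $(0)\subseteq I$, as $I$ is not nilpotent. Therefore $\mu_c(J)\geq\mu_c(I)\geq1$, and the first assertion of the theorem follows from \eqref{mu}.

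\step{$(ii)$.} By (F1) there is an $r$ with $J^{n+r}\subseteq I^n$ for all $n$. Hence
\begin{equation}\label{shift}
\ell_k\big((J^{n+r})_{\leq c(n+r)}\big)\leq\ell_k\big((I^n)_{\leq cn}\big)+\sum_{m=cn+1}^{cn+cr}\ell_k(R_m).
\end{equation}
The last sum is $O(n^{d-1})$, so $\mu_c(J)\leq\mu_c(I)$. The opposite inequality holds because $I\subseteq J$.

\step{$(iii)$.} Let $\bfm^a\subseteq I$. For $m\geq a$ we have $R_m=\sum_jg_jR_{m-\deg g_j}$, so by induction on $n$ we get $R_m\subseteq I^n$ whenever $m\geq a+(n-1)\bd$. For $n\geq a$ this covers all $m>cn$, and so
$$\ell_k\big((I^n)_{\leq cn}\big)=\ell_k(R_{\leq cn})-\ell_k(R/I^n).$$
Divide by $n^d/d!$ and let $n\to\infty$. The same proof applies to $J$.
\end{proof}

This completes the proof of Theorem \ref{T1}. The remaining sections deal with the other criteria.

\section{Finiteness of \texorpdfstring{$\ell_R(\overline J/\overline I)$}{the length} and the \texorpdfstring{$\varepsilon$}{epsilon}-multiplicity}\label{finite}

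\begin{notations}\label{not2}
Keep Notations \ref{not}. We write $\widetilde K=K:\bfm^\infty$ for the saturation of an ideal $K$. The $\varepsilon$-multiplicity of $I$ is
$$\varepsilon(I)=\limsup_{n\to\infty}\frac{\ell_k\big(\widetilde{I^n}/I^n\big)}{n^d/d!}.$$
By \eqref{gen}, the algebra $\oplus_{u,n\geq0}(I^n)_{u+\bd n}$ is standard bigraded, so its Hilbert function is a polynomial for $u,n\gg0$ (see \cite{Bha57}, \cite{HT03}). Thus there is a polynomial $P_I$ such that
$$\ell_k\big((I^n)_m\big)=P_I(m,n)\quad\text{for } n\gg0\text{ and }m-\bd n\gg0.$$
Its total degree is at most $d-1$, since $(I^n)_m\subseteq R_m$. Its homogeneous part of degree $d-1$,
$$F_I(m,n)=\sum_{i=0}^{d-1}\frac{e_i(R[It])}{i!\,(d-1-i)!}\,m^in^{d-1-i},$$
defines the integers $e_i(R[It])$, called RA-multiplicities in \cite{DRT}. For $c>\bd$, if $F_I(c,1)\neq0$ then $R[It]_{\Dc}$ has dimension $d$ and multiplicity $(d-1)!\,F_I(c,1)$.
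\end{notations}

\begin{lemma}\label{range}
The form $F_J-F_I$ involves only the powers $m^i$ with $i<\dim R/I$.
\end{lemma}

\begin{proof}
For each large $n$, the polynomial $P_J(m,n)-P_I(m,n)$ in $m$ is the Hilbert polynomial of $J^n/I^n$, a module of dimension at most $\dim R/I$. So for $i\geq\dim R/I$ the coefficient of $m^i$ is a polynomial in $n$ with infinitely many zeros.
\end{proof}

The next lemma is a known linear bound (compare \cite{Swa97}, \cite{CHT99} and \cite{Kod00}). We include a proof.

\begin{lemma}\label{linear}
There is an integer $a$ such that $(\widetilde{I^n})_m=(I^n)_m$ whenever $m\geq\bd n+a$.
\end{lemma}

\begin{proof}
The ideal $H=\oplus_jH^0_\bfm(I^j/I^{j+1})$ of the Noetherian ring $\mathrm{gr}_I(R)$ has finitely many bihomogeneous generators. Choose $b$ so that they have degree at most $b$, for the grading inherited from $R$, and are killed by $\bfm^b$. Then $H$ is spanned by products of one of these generators, a monomial of degree less than $b$ in $x_1,\ldots,x_p$, and a monomial in the classes of $g_1,\ldots,g_s$ in $I/I^2$. So $H^0_\bfm(I^j/I^{j+1})$ vanishes in degrees $\geq\bd j+2b$. The module $R/I^n$ is filtered by the $I^j/I^{j+1}$ with $j<n$, and $H^0_\bfm$ is left exact. Hence $a=2b$ works.
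\end{proof}

\begin{thm}\label{finitethm}
Keep Notations \ref{not2} and let $c>\bd$ be an integer. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $\ell_R(\overline J/\overline I)<\infty$.
\item[$(ii)$] $e_i(R[It])=e_i(R[Jt])$ for $0\leq i<\dim R/I$.
\item[$(iii)$] $e\big(R[It]_{\Dc}\big)=e\big(R[Jt]_{\Dc}\big)$.
\end{enumerate}
If they hold, then $\varepsilon(I)-\varepsilon(J)=\mu_c(J)-\mu_c(I)$. Consequently $\overline I=\overline J$ if and only if they hold and $\varepsilon(I)=\varepsilon(J)$.
\end{thm}

\begin{proof}
By (F1), condition $(i)$ says that $JR_x\subseteq\overline{IR_x}$ for each $x\in\{x_1,\ldots,x_p\}$.

\step{$(iii)\Rightarrow(i)$.} Suppose that $(i)$ fails. Then for some such $x$, a homogeneous generator $f$ of $J$ of degree at most $\bd$ is not integral over $IR_x$. Let $T=k[x_1/x,\ldots,x_p/x]$ be the degree zero part of $R_x$. Since $R_x=T[x,x^{-1}]$ is a Laurent polynomial ring, $T$ is equidimensional of dimension $d-1$. Write $w'=w/x^{\deg w}$ for a form $w$. Then $f'$ is not integral over $\fa=(g_1',\ldots,g_s')T$, and Lemma \ref{key} applies.

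Each of $f'$, $f'x_i/x$ and $g_j'$ has the form $w/x^c$ with $w\in J_c$. So division by $x^{cn}$ induces a map $(J^n/I^n)_{cn}\to T/\fa^n$ whose image contains that of $W^n$. Therefore
$$\ell_k\big((J^n/I^n)_{cn}\big)\geq\binom{n+d-2}{d-1},\quad\text{and so}\quad F_J(c,1)>F_I(c,1).$$
The same argument applies to $(0)\subseteq I$, because some minimal prime contains neither $I$ nor $\bfm$. Thus $F_I(c,1)>0$ always holds, and the multiplicities in $(iii)$ are always $(d-1)!\,F_I(c,1)$ and $(d-1)!\,F_J(c,1)$. In particular $(iii)$ fails.

\step{$(ii)\Rightarrow(iii)$.} By Lemma \ref{range}, condition $(ii)$ means that $F_I=F_J$.

\step{$(i)\Rightarrow(ii)$.} Applying (F1) in each $R_{x_i}$, we find an $r$ such that
\begin{equation}\label{sandwich}
\widetilde{J^{n+r}}\subseteq\widetilde{I^n}\subseteq\widetilde{J^n}\quad\text{for all }n.
\end{equation}
Let $b>\bd$ be any integer. For large $n$, \eqref{sandwich} and Lemma \ref{linear} give
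$$P_I(bn,n+r)\leq P_J(bn,n+r)\leq P_I(bn,n).$$
Dividing by $n^{d-1}$ and letting $n\to\infty$, we get $F_I(b,1)=F_J(b,1)$. As this holds for infinitely many $b$, we have $F_I=F_J$.

\step{Finally,} for large $n$ the module $\widetilde{I^n}/I^n$ vanishes in degrees above $cn$, by Lemma \ref{linear}. Hence
$$\varepsilon(I)+\mu_c(I)=\limsup_{n\to\infty}\frac{\ell_k\big((\widetilde{I^n})_{\leq cn}\big)}{n^d/d!}<\infty,$$
and likewise for $J$. If $(i)$ holds, then by \eqref{sandwich} the estimate \eqref{shift} is valid for the saturated powers, so the right side is the same for $I$ and $J$. This proves the formula for $\varepsilon(I)-\varepsilon(J)$, and the last assertion follows from Theorem \ref{mainthm}.
\end{proof}

\section{Other multiplicities and integral dependence}\label{other}

\begin{notations}\label{not3}
We use Notations \ref{not2} for the ring $S$, which has dimension $d+1$. Thus $F_\sI$ is a form of degree $d$ whose coefficients give the $e_i(S[\sI t])$, and $\mu_c(I)=d!\,F_\sI(c,1)$. For a homogeneous ideal $K$ of $S$, the mixed multiplicities $e_i(\bfn|K)$ and the $j$-multiplicity $j(K)$ are defined by
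\begin{align*}
\ell_k\big(\bfn^uK^n/\bfn^{u+1}K^n\big)&=\sum_{i=0}^d\frac{e_i(\bfn|K)}{i!\,(d-i)!}\,u^{d-i}n^i+\text{terms of lower degree}\qquad(u,n\gg0),\\
j(K)&=\lim_{n\to\infty}\frac{\ell_k\big(H^0_\bfn(K^n/K^{n+1})\big)}{n^d/d!}.
\end{align*}
\end{notations}

The identities \eqref{mixed} and \eqref{jmult} below are known, and are obtained in \cite[Section 5]{DRT} from \cite{DDRV24} and \cite{AMP19}. We derive them directly.

\begin{thm}\label{otherthm}
Keep Notations \ref{not3} and let $c>\bd$ be an integer. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $\overline I=\overline J$.
\item[$(ii)$] $e_i(S[\sI t])=e_i(S[\sJ t])$ for $0\leq i\leq\dim R/I$.
\item[$(iii)$] $e_i(\bfn|\sI_{\geq\bd})=e_i(\bfn|\sJ_{\geq\bd})$ for $0\leq d-i\leq\dim R/I$.
\item[$(iv)$] $e_d(\bfn|\sI_{\geq c})=e_d(\bfn|\sJ_{\geq c})$.
\item[$(v)$] $j(\sI_{\geq c})=j(\sJ_{\geq c})$.
\item[$(vi)$] $\varepsilon(\sI_{\geq c})=\varepsilon(\sJ_{\geq c})$.
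\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Leftrightarrow(ii)$. Theorem \ref{mainthm}, applied to all integers larger than $\bd$, shows that $(i)$ is equivalent to $F_\sI=F_\sJ$. By Lemma \ref{range}, the degree of $F_\sJ-F_\sI$ in the first variable is less than $\dim S/\sI=\dim R/I+1$. So $(ii)$ is also equivalent to $F_\sI=F_\sJ$.

\step{$(i)\Leftrightarrow(iii)$ and $(i)\Leftrightarrow(iv)$.} For $b\geq\bd$, \eqref{gen} gives $\bfn^u(\sI_{\geq b})^n=(\sI^n)_{\geq u+bn}$. Hence
\begin{equation}\label{mixed}
F_\sI(u+bn,n)=\sum_{i=0}^d\frac{e_i(\bfn|\sI_{\geq b})}{i!\,(d-i)!}\,u^{d-i}n^i.
\end{equation}
The substitution $m=u+\bd n$ is invertible and preserves the degree in the first variable, so $(iii)$ is equivalent to $(ii)$. Taking $b=c$ and $u=0$ gives $e_d(\bfn|\sI_{\geq c})=\mu_c(I)$, so $(iv)$ is equivalent to $(i)$ by Theorem \ref{mainthm}.

\step{$(i)\Leftrightarrow(v)$.} Put $K=\sI_{\geq c}$. Since $y$ is a nonzerodivisor on $S/\sI^n$, the saturation of $K^n=(\sI^n)_{\geq cn}$ is $\sI^n$. Therefore
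$$H^0_\bfn(K^n/K^{n+1})=(K^n\cap\sI^{n+1})/K^{n+1}\cong\bigoplus_{m=cn}^{cn+c-1}(\sI^{n+1})_m.$$
For large $n$, each of the $c$ summands has dimension $P_\sI(m,n+1)=F_\sI(c,1)n^d+O(n^{d-1})$. Thus
\begin{equation}\label{jmult}
j(\sI_{\geq c})=c\,\mu_c(I),
\end{equation}
and Theorem \ref{mainthm} applies.

\step{$(i)\Leftrightarrow(vi)$.} By the same description of the saturation, $\varepsilon(\sI_{\geq c})$ is the upper limit of
$$\frac{(d+1)!}{n^{d+1}}\sum_{m<cn}\ell_k\big((I^n)_{\leq m}\big),$$
which is finite. The corresponding sum for $J$ exceeds this sum by
$$\Lambda(n)=\sum_{m=0}^{cn-1}\lambda(m,n),\quad\text{where}\quad\lambda(m,n)=\ell_k\big((J^n/I^n)_{\leq m}\big).$$
If $\overline I=\overline J$, then $\Lambda(n)\leq cn\,\lambda(cn,n)=o(n^{d+1})$ by Theorem \ref{mainthm}$(ii)$, and $(vi)$ holds.

Suppose that $\overline I\neq\overline J$. Choose $C\geq1$ with $\ell_k(R_m)\leq Cn^{d-1}$ for all $n\geq1$ and $m\leq cn$, and put $\eta=1/(2C\,d!)$. For $cn-\eta n\leq m<cn$, Theorem \ref{mainthm}$(i)$ gives
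$$\lambda(m,n)\geq\lambda(cn,n)-(cn-m)Cn^{d-1}\geq\frac{n^d}{2\,d!}.$$
So $\Lambda(n)\geq\lfloor\eta n\rfloor n^d/(2\,d!)$, and $\varepsilon(\sJ_{\geq c})>\varepsilon(\sI_{\geq c})$.
\end{proof}

\subsection{Two examples}
In both examples $R=k[X,Y]$. The first shows that the bound in Theorem \ref{mainthm}$(i)$ cannot be improved. The second shows that the condition $c>\bd$, which puts the elements $fx_i$ in $J_{\leq c}$, is needed.

\begin{ex}\label{sharp}
Take $I=(X^2,XY^2)\subseteq J=(X^2,XY)$, the pair of \cite[Example 6.9]{CRPU24}, so that $\bd=3$. For $f=XY$, the ring in Lemma \ref{key} is the polynomial ring $D=k[X/Y,Y]$, and $\fq=(X/Y,Y)$. The module $J^n/I^n=X^n(X,Y)^n/X^n(X,Y^2)^n$ lives in degrees less than $3n$ and has length
$$2\binom{n+1}{2}-\binom{n+1}{2}=\binom{n+1}{2}=\ell_k(D/\fq^n).$$
So equality holds in Theorem \ref{mainthm}$(i)$ for every $n\geq1$ and every $c>3$.
\end{ex}

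\begin{ex}
Take $I=(X^2)\subseteq J=(X^2,XY)$ and $c=\bd=2$. The diagonal subalgebras of $S[\sI t]$ and $S[\sJ t]$ are the polynomial rings $k[X^2t]$ and $k[X^2t,XYt]$. Both have multiplicity $1$, although $XY\notin\overline I$.
\end{ex}

\begin{thebibliography}{DDRV24}

\bibitem[AMP19]{AMP19} R. Achilles, M. Manaresi and T. Pruschke, \emph{Mixed multiplicities, Segre numbers and Segre classes}, J. Algebra \textbf{525} (2019), 390--415.

\bibitem[Ama76]{Ama76} J. O. Amao, \emph{On a certain Hilbert polynomial}, J. London Math. Soc. (2) \textbf{14} (1976), 13--20.

\bibitem[Bha57]{Bha57} P. B. Bhattacharya, \emph{The Hilbert function of two ideals}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 568--575.

\bibitem[B\"og69]{Bog69} E. B\"oger, \emph{Eine Verallgemeinerung eines Multiplizit\"atensatzes von D. Rees}, J. Algebra \textbf{12} (1969), 207--215.

\bibitem[CHT99]{CHT99} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. \textbf{118} (1999), 243--261.

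\bibitem[Cid25]{Cid25} Y. Cid-Ruiz, \emph{Segre classes and integral dependence}, arXiv:2512.08863.

\bibitem[CRPU24]{CRPU24} Y. Cid-Ruiz, C. Polini and B. Ulrich, \emph{Multidegrees, families, and integral dependence}, arXiv:2405.07000.

\bibitem[DDRV24]{DDRV24} S. Das, S. Dubey, S. Roy and J. K. Verma, \emph{Computing epsilon multiplicities in graded algebras}, preprint, 2024.

\bibitem[DRT24a]{DRT24} S. Das, S. Roy and V. Trivedi, \emph{Density functions for epsilon multiplicity and families of ideals}, preprint, 2024.

\bibitem[DRT24b]{DRT} S. Das, S. Roy and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded ideals}, arXiv:2409.09346.

\bibitem[DRT26]{DRT26} S. Das, S. Roy and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded modules}, arXiv:2605.14203.

\bibitem[FKL16]{FKL16} M. Fulger, J. Koll\'ar and B. Lehmann, \emph{Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. \textbf{65} (2016), 371--387.

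\bibitem[FM01]{FM01} H. Flenner and M. Manaresi, \emph{A numerical characterization of reduction ideals}, Math. Z. \textbf{238} (2001), 205--214.

\bibitem[GG99]{GG99} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem[HS06]{HS06} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[HT03]{HT03} N. D. Hoang and N. V. Trung, \emph{Hilbert polynomials of non-standard bigraded algebras}, Math. Z. \textbf{245} (2003), 309--334.

\bibitem[Kod00]{Kod00} V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\bibitem[Mat86]{Mat86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mum76]{Mum76} D. Mumford, \emph{Algebraic geometry I: Complex projective varieties}, Springer, 1976.

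\bibitem[PTUV20]{PTUV20} C. Polini, N. V. Trung, B. Ulrich and J. Validashti, \emph{Multiplicity sequence and integral dependence}, Math. Ann. \textbf{378} (2020), 951--969.

\bibitem[Ree61]{Ree61} D. Rees, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 8--17.

\bibitem[Ree85]{Ree85} D. Rees, \emph{Amao's theorem and reduction criteria}, J. London Math. Soc. (2) \textbf{32} (1985), 404--410.

\bibitem[SUV01]{SUV01} A. Simis, B. Ulrich and W. V. Vasconcelos, \emph{Codimension, multiplicity and integral extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001), 237--257.

\bibitem[Swa97]{Swa97} I. Swanson, \emph{Powers of ideals: primary decompositions, Artin--Rees lemma and regularity}, Math. Ann. \textbf{307} (1997), 299--313.

\bibitem[ZS60]{ZS60} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

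\end{thebibliography}

\end{document}
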